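\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Frozen Charged Proca Q-Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Einstein-Maxwell-Proca model with a sextic potential has smooth horizonless stars arbitrarily close to an extremal black hole. For every charge in an explicit interval below the Newtonian critical value $q_c$, and for weak enough gravitational coupling, a single theory contains stars of every central redshift $z\ge48$. As $z\to\infty$, their exterior converges to the extremal Reissner-Nordstr\"om solution. We also prove that self-interacting stars exist for arbitrarily large $q/q_c$, whereas every star without self-interaction has $q<\sqrt2\,q_c$.
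\end{abstract}

\maketitle

\section{Introduction}

Boson stars are regular, self-gravitating configurations of an oscillating complex field \cite{Kaup}. Much of their interest lies in how closely they can imitate a black hole. Gauging the $U(1)$ symmetry \cite{Jetzer} adds a Coulomb repulsion, which cancels Newtonian gravity at a critical charge $q_c$. A self-interaction provides a second binding force. It gives rise to Q-balls \cite{Coleman} and, in gauged theories, to hollow Q-shells \cite{Qshell}.

Vector analogues were introduced in \cite{Loginov,Brito}. Salazar Landea and Garc\'ia \cite{SG} gauged them and constructed charged Proca stars and Q-stars numerically. Their charged stars reach a compactness $\eta=2M/R$ of about $0.24$, and they gave $q_c$ as the largest charge for the free field. Mio and Alcubierre \cite{MA} later found free solutions in a narrow range above $q_c$, as had happened for scalars \cite{LA}.

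Regular solutions that approach an extremal black hole are called quasi-black holes or frozen stars. They can be written down for extremal charged dust \cite{LW}. In field theory they have been found numerically for monopoles \cite{Lue}, for charged scalars with a V-shaped potential \cite{KKLL} or a bounded one \cite{BH}, and for Proca fields in five-dimensional higher-curvature gravity \cite{Hao}. Stars with mass-to-charge ratio near the extremal value were recently computed in Einstein-Weinberg-Salam theory \cite{CG}. We know of no such solutions, numerical or analytic, in the model of \cite{SG}.

In this paper we prove that they exist. With all couplings held fixed, the central redshift can be made arbitrarily large, and the lower limit of $\eta$ is then at least $2$, the value for an extremal black hole. We also obtain Q-stars with arbitrarily large $q/q_c$, and an upper bound on $q/q_c$ for the free field. No numerical input is used.

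Our stars are shells whose cross-section is a planar soliton. The idea of concentrating a soliton on a sphere is familiar from nonlinear Schr\"odinger equations \cite{AMN}, and the balance of forces that we find is the junction condition for a charged shell \cite{Israel}. Shooting proofs for neutral scalar stars go back to \cite{BW}, and thin shells of charged Vlasov matter were constructed in \cite{Thaller}. The new difficulty is to control the field along a throat of unbounded length at a fixed value of the coupling.

Section~\ref{model} sets up the equations and Section~\ref{planar} treats the non-gravitating planar solitons. Section~\ref{stars} constructs the stars and proves the three theorems. Section~\ref{conc} discusses their scope.

\section{The model}
\label{model}

We use the model of \cite{SG}, normalized so that $8\pi G=1$:
\be
S=\int d^4x\sqrt{-g}\left(\tfrac12\mathcal R-\tfrac12\bar B^{\mu\nu}B_{\mu\nu}-U(\bar B^\mu B_\mu)-\tfrac14F^{\mu\nu}F_{\mu\nu}\right),\qquad
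U(\xi)=m^2\xi+\frac\lambda2\xi^2+\frac h3\xi^3 .
\ee
Here $B_{\mu\nu}=D_\mu B_\nu-D_\nu B_\mu$ and $D_\mu=\nabla_\mu-iqA_\mu$. The critical charge is $q_c=m/\sqrt2$. We take $q>0$ and $\lambda<0$, measure lengths in units of $1/m$, and define
\be
\kappa=\frac q{q_c},\qquad \theta=\frac{m^2}{|\lambda|},\qquad \beta=\frac{hm^2}{\lambda^2},\qquad \gamma_*^2=1-\frac3{16\beta}.
\ee
The number $\theta$ measures the strength of gravity, and $\beta$ fixes the shape of the potential. We assume $\beta\ge1$, which includes the shape $\beta=1$ used in \cite{SG}.

With $l$ the proper radial distance and a prime denoting $d/dl$, the ansatz is
\be
ds^2=-\alpha^2dt^2+dl^2+r^2d\Omega_2^2,\qquad B=\sqrt\theta\,\exp(i\omega t)\,(\alpha\varphi\,dt+ib\,dl),\qquad A=A_t\,dt .
\ee
Introduce the local frequency $\gamma=(\omega-qA_t)/\alpha$, the electric fields $e=(\alpha\varphi)'/\alpha+\gamma b$ and $E=-A_t'/(\sqrt2\alpha)$, and
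\begin{gather}
k=\alpha'/\alpha,\qquad H=r'/r,\qquad X=b^2-\varphi^2,\qquad V=X-\tfrac12X^2+\tfrac\beta3X^3,\nonumber\\
\mu=\frac{dV}{dX}\ge\frac34,\qquad T=\mu(b^2+\varphi^2),\qquad \Sigma=e^2+T-V .
\end{gather}
The field equations become
\begin{align}
e'&=\mu\varphi-2He, & \varphi'&=e-\gamma b-k\varphi, & \mu b&=\gamma e,\label{proca}\\
(\alpha\gamma)'&=\kappa\alpha E, & (r^2E)'&=\theta\kappa r^2eb, &&\label{maxwell}\\
(r^2\alpha k)'&=r^2\alpha(E^2+\theta\Sigma), & w'&=-\theta rT/\alpha, & r'&=\alpha w,\label{einstein}
\end{align}
together with the constraint
\be
r'^2+2krr'+r^2E^2=1+\theta r^2p,\qquad p=2\mu b^2-e^2-V .\label{constraint}
\ee
The Proca field has radial pressure $\theta p$ and energy density $\theta\rho$, with $\rho=e^2+V+2\mu\varphi^2$.

The algebraic equation in (\ref{proca}) determines $b$ as an analytic function of $(e,\varphi,\gamma)$ in the strip $\beta\varphi^2<1/4$. Indeed,
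\be
\partial_b(\mu b)=1-3X+5\beta X^2+(4\beta X-2)\varphi^2
\ee
is at least $1/20$ there when $X\ge0$, and at least $1/2$ when $X<0$.

At the centre we impose
\be
r=e=E=k=0,\qquad \alpha=w=1,\qquad \varphi=a,\qquad \gamma=\gamma_0 .\label{centre}
\ee
Integrating the equations for $r^2e$, $r^2E$ and $r^2\alpha k$ gives a Volterra system, which is solved near $l=0$ by the usual contraction. The solution is analytic and depends continuously on the data. The functions $r,e,b,E,k$ are odd and the others are even, so the centre is smooth.

Several identities follow by differentiation. First,
\be
p'=4H(e^2-\mu b^2)+2\kappa ebE-2kT .\label{pprime}
\ee
With this, the difference of the two sides of (\ref{constraint}) has zero derivative. It vanishes at the centre, so the constraint holds automatically. Next, put
\be
Q=r^2E,\qquad \mathcal M=r^2\alpha k,\qquad J=\alpha\gamma Q/\kappa-\mathcal M,\qquad K=\alpha^2Q^2-\mathcal M^2 .
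\ee
The quantities $J$ and $K$ change only where there is matter:
\be
J'=\theta r^2\alpha(\gamma eb-\Sigma),\qquad K'=2\theta r^2\alpha(\kappa\alpha Qeb-\mathcal M\Sigma).\label{JK}
\ee
Since $\gamma=\kappa(\mathcal M+J)/(\alpha Q)$, the Cauchy-Schwarz inequality gives
\be
K>0\quad\Longrightarrow\quad |k|<|E|,\qquad \gamma^2\le\kappa^2\left(1+J^2/K\right).\label{CS}
\ee
This is the estimate that will control the throat. Equations (\ref{pprime})--(\ref{CS}) do not use the relation $r'=\alpha w$. Finally, writing $N=r'^2=1-2\tilde M/r+Q^2/r^2$, we have
\be
\tilde M=\mathcal Mw+Q^2/r-\tfrac12\theta r^3p,\qquad \tilde M'=\theta r^2\left(\tfrac12r'\rho+\kappa rEeb\right).\label{mass}
\ee

By a \emph{star} we mean a nontrivial solution on $0\le l<\infty$ with $w>0$ and an exponentially decaying Proca field, such that $r'\to1$, $w\to f>0$ and $|\gamma(\infty)|<1$. After normalizing $t$ at infinity and setting $A_t(\infty)=0$, the frequency is $\omega=\gamma(\infty)$ and
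\be
ds^2=-\sigma^2N\,dt^2+\frac{dr^2}N+r^2d\Omega_2^2,\qquad \sigma=\frac fw .
\ee
Thus $f$ is the central lapse, and $z=1/f-1$ is the central redshift. We write $M=\tilde M(\infty)$ and $Q_\infty=Q(\infty)$. The total energy is $8\pi M$ and the Noether charge is $8\pi Q_\infty/\kappa$.

\section{Planar Proca solitons}
\label{planar}

Without gravity, electric field or curvature, $\gamma$ is constant and (\ref{proca}) reduces to
\be
e'=\mu\varphi,\qquad \varphi'=e-\gamma b,\qquad \mu b=\gamma e .\label{flat}
\ee
This system conserves $p$, with $\partial_\varphi p=2\mu\varphi$ and $\partial_ep=2(\gamma b-e)$. Near the origin,
\be
p=\varphi^2-\delta^2e^2+O\big((e^2+\varphi^2)^2\big),\qquad \delta=\sqrt{1-\gamma^2}.\label{psmall}
\ee

\begin{Lemma}\label{soliton}
For $\gamma_*<\gamma<1$, system (\ref{flat}) has an orbit homoclinic to the origin, with $p=0$, $e>0$, $\beta\varphi^2<1/4$ and $0<X<X_*=3/(4\beta)$. Along it $e$ increases and then decreases. It depends continuously on $\gamma$ and decays exponentially, locally uniformly in $\gamma$.
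\end{Lemma}

\pf Let $u=V/X$. On $(0,X_*)$ we have $3/4\le\mu<u<1$, and $\mu=u=\gamma_*^2$ at $X_*$. The conditions $p=0$ and $\mu b=\gamma e$ give
\be
b^2=\frac{\gamma^2V}{\mu(2\gamma^2-\mu)},\qquad
\varphi^2=\frac{X(2\mu-u)(G-\gamma^2)}{\mu(2\gamma^2-\mu)},\qquad G=\frac{\mu^2}{2\mu-u}.\label{loop}
\ee
Here $G(0)=1$, $G(X_*)=\gamma_*^2$, and
\[
\frac{dG}{dX}=\frac{\mu\,(1-3X+5\beta X^2)(\mu-u)}{X(2\mu-u)^2}<0 .
\]
So $G=\gamma^2$ at a unique $X_\gamma\in(0,X_*)$. For $0<X\le X_\gamma$, with $b>0$ and both signs of $\varphi$, (\ref{loop}) describes a loop based at the origin.

By concavity in $\mu\in[3/4,1]$ and $\gamma^2>13/16$, we have $\mu(2\gamma^2-\mu)\ge\frac{10}{13}\gamma^2$. Hence $b^2\le\frac{13}{10}X$ and $\varphi^2\le\frac3{10}X<1/(4\beta)$, so the loop lies in the strip. At its only point with $\varphi=0$, we have $\gamma^2=G>\mu$ and therefore $\varphi'<0$. The loop thus contains no equilibrium and is a single orbit. The remaining claims hold because $X_\gamma$ is continuous and the origin is a hyperbolic saddle. \qed

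\subsection*{Results}

Integrating along the soliton, define continuous functions of $\gamma$ by
\be
I=\int\mu b^2\,dl,\qquad y=\frac1I\int\mu\varphi^2\,dl>0 .
\ee
The identities $\int(e\varphi)'=0$ and $p=0$ give
\be
\int e^2=\int\Sigma=I(1-y),\qquad \int V=\int T=I(1+y),\qquad \int eb=I/\gamma .\label{integrals}
\ee

\begin{Lemma}\label{ineq}
We have $y\to0$ as $\gamma\to\gamma_*$. For all $\gamma\in(\gamma_*,1)$,
\be
\gamma^2\le1-\tfrac73\,y .\label{key}
\ee
\end{Lemma}

\pf The area $Iy=\oint\varphi\,de$ is bounded. As $\gamma\to\gamma_*$, the turning point tends to the nonzero equilibrium at $X=X_*$. The orbit then stays near it for an unbounded length, so $I\to\infty$.

For (\ref{key}), set $Y=\beta X\in(0,3/4)$. Then $\mu\ge1-Y+Y^2$, and
\[
(1-Y+Y^2)(1-Y)-\tfrac53\left(\tfrac12-\tfrac23Y\right)\ge\tfrac16-\tfrac89Y+\tfrac54Y^2>0 .
\]
Multiplying by $X^2$ gives $\mu(1-\mu)X\ge\frac53(V-\mu X)$. By (\ref{integrals}), $\int(V-\mu X)=2Iy$. Using $\gamma^2e^2=\mu^2b^2$ and $b^2\ge X$, we find
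\[
I-\gamma^2I(1-y)=\int\mu(1-\mu)b^2\ge\tfrac{10}3Iy .
\]
Therefore $\gamma^2\le(1-\frac{10}3y)/(1-y)\le1-\frac73y$. \qed

\section{Proca stars}
\label{stars}

\subsection*{The thin-shell balance}

We will place a planar soliton at radius $R/\theta$, where
\be
R=\frac{1-s}{I(1+y)},\qquad s<1 .
\ee
In the limit $\theta\to0$, the profiles of $E/\theta$, $k/\theta$, $w$ and $H/\theta$ across it will be
\be
\hat E=\kappa\int_{-\infty}^leb,\qquad \hat k=\int_{-\infty}^l\Sigma,\qquad \hat w=1-R\int_{-\infty}^lT,\qquad \hat H=\frac{\max(\hat w,0)}R .\label{hats}
\ee
In particular $\hat w$ decreases from $1$ to $s$. In view of (\ref{pprime}), define the continuous function
\be
P(\gamma,s)=\int\left[4\hat H(e^2-\mu b^2)+2\kappa eb\hat E-2\hat kT\right]dl .\label{P}
\ee
On the soliton, $\Sigma-T=2(e^2-\mu b^2)$. For $s\ge0$ the integrand is therefore $(\hat H^2+2\hat k\hat H+\hat E^2)'$, and (\ref{integrals}) yields
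\be
P=\frac{I^2}{\gamma^2}\left(\kappa^2-\Psi\right),\qquad
\Psi(\gamma,s)=\gamma^2(1+y)\left(1+y+\frac{4ys}{1-s}\right).\label{Psi}
\ee

A zero of $P$ is a shell in equilibrium. We also need the local frequency to stay below the boson mass everywhere outside it. The relevant bound will be $\Gamma=\min(\Gamma_a,\Gamma_b)$, where
\be
\Gamma_a^2=\kappa^2\left(1+\frac{\gamma^2y^2}{\kappa^2-\gamma^2(1-y)^2}\right),\qquad
\Gamma_b=\gamma+\frac{\kappa^2(1-s)}{s\gamma},
\ee
and $\Gamma_b=\infty$ for $s\le0$. If $P=0$ and $s\ge0$, then $\kappa^2-\gamma^2(1-y)^2\ge4\gamma^2y>0$, and so
\be
\Gamma_a^2\le\kappa^2(1+y/4).\label{Gbound}
\ee

Call $[f_0,f_1]\subset[0,1)$ \emph{admissible} if there are $\gamma_*<\gamma_1<\gamma_2<1$ with two properties for all $s\in[f_0,f_1]$. First, $P(\gamma_1,s)>0>P(\gamma_2,s)$. Second, $\Gamma<1$ at every zero of $P(\cdot,s)$ in $[\gamma_1,\gamma_2]$.

\begin{Lemma}\label{adm}
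The following intervals are admissible:
\begin{itemize}
\item[(a)] $[0,1/49]$, if $\gamma_*<\kappa<1$;
\item[(b)] $[0,f_1]$ for any $f_1<1$, if $\gamma_*^2<\kappa^2\le1-1/(49\beta)$;
\item[(c)] any $[f_0,f_1]\subset(f_*,1)$, for a suitable $f_*(\kappa,\beta)<1$, if $\kappa\ge1$.
\end{itemize}
\end{Lemma}

\pf By Lemma~\ref{ineq}, $\Psi\to\gamma_*^2<\kappa^2$ as $\gamma\to\gamma_*$, uniformly for $0\le s\le f_1$. This provides $\gamma_1$. In (a) and (b) take $\gamma_2=\kappa$, since $\Psi>\gamma^2$.

In (a) we have $s/(1-s)\le1/48$. At a zero of $P$, (\ref{key}) and (\ref{Gbound}) give
\[
\Gamma_a^2\le\left(1-\tfrac73y\right)(1+y)\left(1+\tfrac{13}{12}y\right)\left(1+\tfrac14y\right)<\exp\left[\left(-\tfrac73+1+\tfrac{13}{12}+\tfrac14\right)y\right]=1 .
\]
In (b), (\ref{key}) gives $y/4<9/(448\beta)<1/(49\beta)$, so (\ref{Gbound}) suffices. In (c) fix any $\gamma_2\in(\gamma_*,1)$. For $s$ near $1$ we have $\Psi(\gamma_2,s)>\kappa^2$, and $\Gamma_b<1$ for all $\gamma\in(\gamma_*,\gamma_2]$. \qed

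\subsection*{The shooting problem}

Fix an admissible interval. By compactness we can enlarge it slightly to $[s_1,s_2]$, with $s_1<f_0$ and $f_1<s_2<1$, keeping both properties and keeping $\kappa>\gamma(1-y)$ at the zeros of $P$. If $f_0=0$, then $s_1$ is negative. Let $\mathcal D=[\gamma_1,\gamma_2]\times[s_1,s_2]$. Choose $\Gamma_1<1$ larger than $\gamma_2$ and larger than the supremum of $\Gamma$ on the zeros of $P$ in $\mathcal D$. Put $\nu=\sqrt{1-\Gamma_1^2}$.

For $(\gamma_0,s)\in\mathcal D$, evaluate $\delta$ and $R$ at $(\gamma_0,s)$, and start the solution from (\ref{centre}) with
\be
a=\exp(-\delta R/\theta).
\ee
To keep the trial solutions from collapsing, we replace the last equation of (\ref{einstein}) by
\be
r'=\alpha\max(w,0).\label{cutoff}
\ee
This preserves uniqueness and continuous dependence, and changes nothing for a solution with $w>0$.

Fix a small $\varepsilon>0$, less than the height of every soliton with $\gamma\in[\gamma_1,\gamma_2]$. By (\ref{psmall}), we may assume that for $0<e\le\varepsilon$, $|\varphi|\le3\varepsilon$ and $|\gamma|\le\Gamma_1$,
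\be
|p|\le\tfrac12\nu^2e^2\quad\Longrightarrow\quad\tfrac12\nu e\le|\varphi|\le2e .\label{cone}
\ee
Let $l_0<l_1$ be the first two points where $e=\varepsilon$. Let $l_*$ be the first point after $l_1$ where $|p|=\frac12\nu^2e^2$, with $l_*=\infty$ if there is none. Define
\be
\mathcal P=p(l_*)/\theta,\qquad \mathcal W=w(l_*),
\ee
understood as limits when $l_*=\infty$. We write $x=l-l_1$, and fix a constant
\[
C_1>3\max_{\mathcal D}\left(\frac1R+\frac{\kappa I}\gamma+\int|\Sigma|\right).
\]

\begin{Lemma}\label{shoot}
For small $\theta$, these quantities are defined on all of $\mathcal D$, and:
\begin{itemize}
\item[(i)] On $[l_1,l_*)$,
\be
0<e\le\varepsilon\exp(-\nu x/4),\qquad |\varphi|\le2e,\qquad 0<\gamma\le\Gamma_1,\qquad |k|+E+H\le C_1\theta .\label{tail}
\ee
\item[(ii)] The map $(\mathcal P,\mathcal W)$ is continuous on $\mathcal D$ and converges uniformly to $(P,s)$ as $\theta\to0$.
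\item[(iii)] If $l_*=\infty$, then $K$ has a positive limit and $k>0$ for large $l$.
\end{itemize}
\end{Lemma}

\pf We prove continuity last. For the other claims, by compactness it suffices to argue along a sequence $\theta\to0$ whose parameters converge in $\mathcal D$. The quantities $R,I,y,P$ in limiting formulas refer to the limit parameters. Constants $C$ are independent of $\theta$.

\emph{Step 1: the interior.} Fix a large $L$. On $[0,L]$, the pair $(e,\varphi)/a$ converges to the flat linear solution $\varphi=\sinh(\delta l)/(\delta l)$, $e=\varphi'/\delta^2$. The other variables tend to their flat values. So $v=\varphi/e$ is close to $\delta$ at $l=L$. Continue the solution as long as $e\le\varepsilon$, $l\le2R/\theta$, and
\be
\delta/2\le v\le2\delta,\qquad \tfrac12\le\alpha\le2,\qquad w\ge\tfrac12,\qquad |\gamma-\gamma_0|\le1 .\label{boot}
\ee
Then $r\ge l/4$ and $H\le8/l$. For large $L$ it follows that
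\be
(\log e)'=\mu v-2H\ge\delta/4,\qquad \int_0^l(e^2+\varphi^2)\le Ce(l)^2 .\label{growth}
\ee
Since $r$ increases, (\ref{maxwell}) and (\ref{einstein}) give in turn
\[
E+|k|\le C\theta e^2,\qquad |\alpha-1|+|\gamma-\gamma_0|\le C\theta e^2,\qquad 0\le1-w\le C\theta l e^2\le Ce^2 .
\]
Moreover,
\be
v'=1-\frac{\gamma^2}\mu-\mu v^2+(2H-k)v=\delta^2-v^2+2Hv+O(\theta+e^2).\label{riccati}
\ee
Taking $L$ large and then $\varepsilon$ small, we see that no bound in (\ref{boot}) can be reached.

Equation (\ref{riccati}) has the form $(v-\delta)'=-(v+\delta)(v-\delta)+O(1/l+\theta+e^2)$. Hence $\int_L^l|v-\delta|=O(\log\theta^{-1})$, and
\[
\log e=-\delta R/\theta+\delta l+O(\log\theta^{-1}).
\]
So $e$ reaches $\varepsilon$ at $l_0=R/\theta+O(\log\theta^{-1})$. Also $r(l_0)=l_0+O(1)$.

\emph{Step 2: the shell.} Integrate (\ref{pprime}) up to $l_0$. By (\ref{growth}), the value of $p$ at $l_0/2$ is exponentially small in $1/\theta$, and beyond that point $H=O(\theta)$. Hence $p(l_0)=O(\theta)$. Thus $(e,\varphi)(l_0)$ tends to the point of the planar soliton with $e=\varepsilon$ and $\varphi>0$.

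In the variables $(e,\varphi,\gamma,\theta r,\alpha,w,E/\theta,k/\theta)$, the system is locally Lipschitz and regular at $\theta=0$. We apply continuous dependence, and use (\ref{growth}) for dominated convergence in the integrals over $l<l_0$. On every bounded interval of $l-l_0$, we find that $(e,\varphi)$ converges to the soliton, that $\theta r\to R$ and $\alpha\to1$, and that the profiles (\ref{hats}) are attained. Likewise, $p/\theta$ converges to the partial integral of (\ref{P}).

In particular $l_1$ exists, $l_1-l_0=O(1)$, $\varphi(l_1)<0$ and $p(l_1)=O(\theta)$. Both crossings of $e=\varepsilon$ are transversal.

\emph{Step 3: the tail.} Let $[l_1,l^\sharp)$ be the largest interval with $l^\sharp\le l_*$ on which $|\gamma|\le\Gamma_1$ and $|k|+|E|+H\le C_1\theta$. Step 2 shows that $l^\sharp-l_1\to\infty$. On this interval, (\ref{cone}) and $H\ge0$ give
\be
-Ce\le e'\le-\tfrac38\nu e .\label{decay}
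\ee
So $e$ stays positive and decays as in (\ref{tail}). By (\ref{maxwell}), $Q$ and $\alpha\gamma$ increase, so $E$ and $\gamma$ are positive.

The functions $r$, $\alpha$ and $1/\alpha$ grow by a factor of at most $\exp(C_1\theta x)$. For small $\theta$ the decay of $e^2$ dominates these factors. By (\ref{maxwell}), (\ref{einstein}), (\ref{pprime}) and (\ref{JK}),
\be
|w'|+|\theta Q'|+|\theta J'|+|\theta^2K'|+|p'/\theta|+\theta^2r^2\alpha|\Sigma|\le C\exp(-\nu x/4).\label{sources}
\ee
Choose $x_\theta\to\infty$ so slowly that the convergence of Step 2 still holds up to $x=x_\theta$. Then, uniformly on $[l_1+x_\theta,l^\sharp)$,
\begin{gather}
w\to s,\qquad p/\theta\to P,\qquad \theta Q\to R^2\kappa I/\gamma_0,\nonumber\\
\theta J\to R^2Iy,\qquad \theta^2K\to R^4I^2\left[\kappa^2/\gamma_0^2-(1-y)^2\right].\label{limits}
\end{gather}
On the same interval $k>0$. Indeed, $\theta\mathcal M$ starts near $R^2I(1-y)>0$, and by (\ref{einstein}) and (\ref{sources}) it can decrease only by $o(1)$.

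We now show that $l^\sharp=l_*$. There are two cases.

Suppose $P\ne0$. Then $\frac12|P|\theta\le|p|\le\frac12\nu^2e^2$, which forces $l^\sharp-l_1=O(\log\theta^{-1})$. Beyond $x_\theta$, the derivatives of $\gamma$, $\theta r$, $\alpha$, $w$, $E/\theta$ and $k/\theta$ are $O(\theta+e^2)$, so these variables change by $o(1)$. Neither bound defining $l^\sharp$ is reached, and $l^\sharp=l_*<\infty$.

Suppose $P=0$. Then the limit of $\theta^2K$ in (\ref{limits}) is positive. By (\ref{CS}),
\[
\gamma\le\Gamma_a+o(1),\qquad k<E=Q/r^2\le\theta\left(\kappa I/\gamma_0+o(1)\right).
\]
If $s>0$, then $(\alpha\gamma)'=\kappa Qr'/(wr^2)$. Integrating this, and using that $\alpha$ increases, gives $\gamma\le\Gamma_b+o(1)$ as well. Thus $\gamma$ stays strictly below $\Gamma_1$.

While $w>0$, we have $H'=H(k-H)-\theta T\le H(k-H)$, and afterwards $H=0$. Therefore $H\le\theta\left(\max(1/R,\kappa I/\gamma_0)+o(1)\right)$. By the choice of $C_1$, again neither bound is reached. These bounds also exclude blow-up at finite $l$, so $l^\sharp=l_*$, however long the interval is.

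This proves (i), (iii) and the convergence in (ii).

\emph{Step 4: continuity.} Fix a small $\theta$. At a finite $l_*$, (\ref{pprime}) and (\ref{decay}) give
\[
\left(|p|-\tfrac12\nu^2e^2\right)'\ge\left(\tfrac38\nu^3-C\theta\right)e^2>0 .
\]
The exit is transversal, so $l_*$, $\mathcal P$ and $\mathcal W$ are continuous there. If $l_*=\infty$, then nearby parameters have arbitrarily large $l_*$. Continuity then follows from continuous dependence on bounded intervals and the uniform bound (\ref{sources}). \qed

\subsection*{Results}

\begin{Theorem}\label{exist}
Let $\beta\ge1$, and let $\kappa$ and $[f_0,f_1]$ be as in any case of Lemma~\ref{adm}. There is $\theta_0>0$ such that, for every $\theta<\theta_0$ and every $f>0$ in $[f_0,f_1]$, there is a star with central lapse $f$. It satisfies
\[
e>0\ \text{ for }l>0,\qquad 0<\omega<m,\qquad 0<M<Q_\infty .
\]
In particular, for
\be
1-\frac{3\lambda^2}{16hm^2}<\frac{q^2}{q_c^2}<1\label{window}
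\ee
and small $m^2/|\lambda|$, one theory contains stars of every central redshift $z\ge48$. Each has less energy than free bosons with the same Noether charge.
\end{Theorem}

\pf By Lemma~\ref{shoot}, for small $\theta$ we have $\mathcal P>0$ on the side $\gamma_0=\gamma_1$ of $\mathcal D$ and $\mathcal P<0$ on the side $\gamma_0=\gamma_2$. Also $\mathcal W<f_0$ on $s=s_1$ and $\mathcal W>f_1$ on $s=s_2$. The threshold $\theta_0$ is thus independent of $f$.

The Poincar\'e-Miranda theorem \cite{Miranda} says that a continuous map from a rectangle to $\mathbb R^2$ has a zero if each component takes opposite signs on the corresponding pair of opposite sides. Applied to $(\mathcal P,\mathcal W-f)$, it gives a solution with $\mathcal P=0$ and $\mathcal W=f$. At a finite $l_*$ we would have $|p|=\frac12\nu^2e^2>0$. So $l_*=\infty$, and (\ref{tail}) holds on the whole tail. Since $w$ decreases to $f>0$, the cutoff (\ref{cutoff}) never acts. The solution therefore satisfies all the field equations, including (\ref{constraint}).

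It remains to check asymptotic flatness. For large $l$ we have $k>0$, so $\alpha$ increases and $r\to\infty$. The constraint gives $r'^2\le1+\theta r^2p$, and $r^2p\to0$. Hence $\alpha=r'/w$ is bounded and converges. Since $K$ and $Q$ converge, so does $\mathcal M>0$. Then $krr'=\mathcal Mw/r\to0$ and $rE\to0$, and the constraint gives $r'\to1$. Thus $\alpha\to1/f$. Because $(\alpha\gamma)'=\kappa\alpha Q/r^2$ is positive and integrable, $\gamma$ has a limit in $(0,\Gamma_1]$.

By (\ref{mass}), $M=f\mathcal M(\infty)$. This is positive because $\mathcal M$ stays bounded away from zero in Step 3. Also
\be
Q_\infty^2-M^2=f^2K(\infty)>0 .\label{extremal}
\ee
If $\kappa<1$, then $M<Q_\infty/\kappa$, which is the claim about the energy. \qed

Let $\langle r\rangle=Q_\infty^{-1}\int r\,dQ$ be the mean radius of the charge, and let $\eta=2M/\langle r\rangle$.

\begin{Theorem}\label{frozen}
Fix $\beta\ge1$, a charge in the range (\ref{window}), and a sufficiently small $\theta$. As $f\to0$, the masses of the stars of Theorem~\ref{exist} stay bounded and bounded away from zero, and
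\be
Q_\infty=M+O(f^2),\qquad \omega/m=q/q_c+O(\sqrt f).
\ee
There is a radius $r_f=M+O(\sqrt f)$ outside which lies only a fraction $O(f^2)$ of the charge. Uniformly for $r\ge r_f$,
\be
N=\left(1-\frac Mr\right)^2+O(f^2),\qquad \sigma=1+O(f),\qquad A_t=\frac{\sqrt2M}r\,\big(1+O(f)\big).\label{RN}
\ee
In particular, $\min N\to0$ and $\liminf\eta\ge2$.
\end{Theorem}

\pf Constants may now depend on $\theta$, but not on $f$. By Step 2 and (\ref{sources}), $Q_\infty$ and $K(\infty)$ are bounded, and $Q_\infty$ is bounded away from zero. Then (\ref{extremal}) gives the claims about $M$ and $Q_\infty$.

As in (\ref{sources}), $|\tilde M'|+rQ'\le C\exp(-\nu x/4)$. Let $r_f$ be the radius at $x_f=(8/\nu)\log(1/f)$. For $x\ge x_f$,
\[
w=f+O(f^2),\qquad Q=M+O(f^2),\qquad \tilde M=M+O(f^2).
\]
This gives (\ref{RN}), because $\sigma=f/w$ and, in the normalized time, $dA_t/dr=-\sqrt2\sigma Q/r^2$. It also gives the bound on the charge outside $r_f$, and $\langle r\rangle\le r_f+O(f^2)$.

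If $\theta\le\nu/(16C_1)$, then $\alpha\le C\exp(C_1\theta x_f)\le Cf^{-1/2}$ at $x_f$. Hence $N(r_f)=\alpha^2w^2=O(f)$. Comparing with (\ref{RN}) gives $r_f=M+O(\sqrt f)$. Finally, evaluating $\omega=f\alpha\gamma+qA_t$ at $r_f$ gives $\omega=\kappa+O(\sqrt f)$. \qed

Case (c) of Theorem~\ref{exist} gives self-interacting stars for every $q/q_c\ge1$, once $\theta$ is small enough. The free field behaves differently.

\begin{Theorem}\label{free}
If $\lambda=h=0$, then every star, with any amplitude and any number of nodes, has $q<\sqrt2\,q_c$.
\end{Theorem}

\pf The equations of Section~\ref{model} hold with $\theta=1$, $V=X$, $\mu=1$, $b=\gamma e$ and $\Sigma=e^2+2\varphi^2$. They give
\be
(r^2\alpha e\varphi)'=r^2\alpha\left[\varphi^2+(1-\gamma^2)e^2\right].\label{virial}
\ee
Since $r^2\alpha e\varphi$ vanishes at both ends, $\gamma^2>1$ somewhere. By (\ref{maxwell}), $\gamma_0=0$ would force $\gamma\equiv0$. Up to charge conjugation we may thus take $\gamma_0>0$. Then $Q$ and $\alpha\gamma$ are positive and increasing for $l>0$.

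Let $l_2$ be the last point where $\gamma=1$. Beyond it the right side of (\ref{virial}) is nonnegative, so $e\varphi\le0$ at $l_2$. Combining (\ref{virial}) with (\ref{JK}) gives
\[
\mathcal M=\frac{\alpha\gamma Q}\kappa+\int_0^lr^2\alpha(\gamma^2-1)e^2+2r^2\alpha e\varphi .
\]
The integral is less than $\int_0^lr^2\alpha\gamma^2e^2=\kappa^{-1}\int_0^l\alpha\gamma\,dQ\le\alpha\gamma Q/\kappa$. Hence $k<2E/\kappa$ at $l_2$. But $0\ge\gamma'=\kappa E-k$ there, so $\kappa^2<2$. \qed

\section{Conclusions}
\label{conc}

Charged Proca Q-stars can come arbitrarily close to an extremal black hole in four-dimensional Einstein gravity with ordinary electrodynamics. The local compactness $1-N$ approaches its largest possible value, $1$, while all couplings stay fixed. For the potential shape of \cite{SG}, this happens for every charge with $13/16<q^2/q_c^2<1$. When $13/16<q^2/q_c^2\le48/49$, the redshifts in one theory fill a half-line $[z_0,\infty)$, where $z_0>0$ can be made as small as we like by decreasing $\theta$.

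The window (\ref{window}) is the full range for this construction, apart possibly from the point $q=q_c$. A shell in equilibrium needs $\kappa^2=\Psi>\gamma_*^2$, and a frozen limit has $\omega\to\kappa m$, which cannot exceed $m$. The interior of our stars is almost flat, unlike the de Sitter core of the scalar solutions of \cite{BH}.

Some questions remain open. We have not computed $\theta_0$, so the theorems do not cover the value $\theta=1$ used in the numerics of \cite{SG}. With Newton's constant restored, $\theta=8\pi Gm^2/|\lambda|$, and small $\theta$ means that the quartic coupling is large compared with $Gm^2$. We do not claim that the constant in Theorem~\ref{free} is optimal. Nor have we addressed dynamical stability, which is delicate because self-interacting Proca equations can lose hyperbolicity during evolution \cite{ghost}.

\end{document}
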